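# Invariant model spaces and inner eigenfunctions of composition operators with arbitrary symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalendar, Gumenyuk and McCarthy determined the inner symbols $\varphi$ for which $\Psi\circ\varphi=\tau\Psi$ has a nonconstant inner solution for some unimodular $\tau$. Such solutions give model spaces invariant under the composition operator $C_\varphi$. We settle the underlying problem for arbitrary symbols. If $C_\varphi$ preserves a model space containing a nonconstant function, then $\varphi$ is constant, linear fractional or inner. From this we obtain the exact list of symbols having an infinite-dimensional invariant model space. We also determine, for each $\tau$, whether the equation has a Blaschke solution, and prove that Blaschke solutions, when they exist, are uniformly dense among the inner solutions.

## 1. Introduction

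Let $\varphi$ be a holomorphic self-map of the unit disc $\mathbb D$, with iterates $\varphi_n$, and let $C_\varphi f=f\circ\varphi$ on $H^2$. For an inner function $\Theta$, the model space $K_\Theta=H^2\ominus\Theta H^2$ is called *invariant* if $C_\varphi K_\Theta\subset K_\Theta$. Blaschke products may include a unimodular constant factor.

A map without fixed points in $\mathbb D$ is *hyperbolic* or *parabolic* according as its angular derivative at the Denjoy–Wolff point is $<1$ or $=1$. A map has *positive hyperbolic step* if the hyperbolic distance from $\varphi_n(0)$ to $\varphi_{n+1}(0)$ does not tend to $0$; we use this term only for maps without fixed points in $\mathbb D$. Hyperbolic maps have positive hyperbolic step.

### Previous results

For **inner** $\varphi$, the space $K_{z\Psi}$ is invariant if and only if $\Psi\circ\varphi$ divides $\Psi$ (Nordgren–Rosenthal–Wintrobe [NRW]). Mashreghi and Shabankhah [MS2] described the invariant model spaces of inner symbols in terms of the inner solutions of
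$$\Psi\circ\varphi=\tau\Psi,\qquad \tau\in\mathbb T=\partial\mathbb D. \tag{1}$$
Chalendar, Gumenyuk and McCarthy decided when (1) is solvable.

**Theorem [CGM].** *Let $\varphi$ be inner, and neither the identity nor an elliptic automorphism. Then (1) has a nonconstant inner solution for some $\tau$ if and only if $\varphi$ has positive hyperbolic step. In that case there is a nonconstant Blaschke solution for $\tau=1$. If $\varphi$ is also parabolic, there is a nonconstant inner solution for every $\tau$.*

For automorphisms, the inner eigenfunctions are studied in detail by Gallardo-Gutiérrez, Gorkin and Suárez [GGS] and by Anjali, Muthukumar and Shankar [AMS].

For **non-inner** $\varphi$, the results on invariance that I know of restrict either the space or the symbol. Finite-dimensional spaces were treated in [MS1, MuS] and classified by Muthukumar, Sarkar and Undrakh [MSU]. Muthukumar and Sarkar [MuS] gave a divisibility criterion for linear fractional symbols when $\Theta(0)=0$, and left the classification of $\Theta$ open. Eidt and Noor [EN] settled the affine case. For general symbols, Fricain, Hartmann, Ross and Timotin [FHRT] identify de Branges–Rovnyak spaces containing $C_\varphi K_\Theta$.

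### New results

The first theorem makes no regularity assumption on $\varphi$ or $\Theta$.

**Theorem A.** *If an invariant model space contains a nonconstant function, then $\varphi$ is constant, linear fractional or inner.*

Thus, for every other symbol, the only closed subspaces invariant under both $C_\varphi$ and the backward shift are $\{0\}$, the constants and $H^2$.

Write $z^*=1/\bar z$. If $\varphi$ is a nonconstant linear fractional self-map of $\mathbb D$, so is $\sigma(z)=\big(\varphi^{-1}(z^*)\big)^*$.

**Theorem B.** *A nonconstant holomorphic self-map $\varphi$ of $\mathbb D$ has an infinite-dimensional invariant model space if and only if one of the following holds:*

1. *$\varphi$ is an automorphism of finite order;*
2. *$\varphi$ is inner and $\sum_n(1-|\varphi_n(0)|)<\infty$;*
3. *$\varphi$ is linear fractional, is not an automorphism, and fixes a point $\zeta\in\mathbb T$ with $\varphi'(\zeta)\ge1$.*

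*In case 3 these spaces are exactly the $K_\Theta$ with*
$$\Theta(z)=zB(z)\exp\Big(-t\,\frac{\zeta+z}{\zeta-z}\Big),$$
*where $t\geq 0$, $B$ is a Blaschke product with $\operatorname{ord}_{\sigma(a)}B\ge\operatorname{ord}_aB$ for all $a\in\mathbb D$, and either $t>0$ or $B$ is nonconstant. If $\varphi'(\zeta)=1$, then $B$ must be constant.*

In cases 1 and 2 the spaces are described by [NRW, MS2]. For constant $\varphi$, a nonzero $K_\Theta$ is invariant exactly when $\Theta(0)=0$. So Theorem B, together with these results and [MSU], completes the description of all invariant pairs $(\varphi,\Theta)$.

The last theorem sharpens the theorem of [CGM] eigenvalue by eigenvalue. Let $\mathcal I_\tau$ be the set of nonconstant inner solutions of (1), with the $H^\infty$ norm.

**Theorem C.** *Let $\varphi$ be neither the identity nor an elliptic automorphism.*

(a) *Unless $\varphi$ is inner and of positive hyperbolic step, every $\mathcal I_\tau$ is empty.*

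(b) *If $\varphi$ is inner and hyperbolic, then for every $\tau\in\mathbb T$ the set $\mathcal I_\tau$ contains both infinite Blaschke products and singular inner functions. The Blaschke products in $\mathcal I_\tau$ are dense in $\mathcal I_\tau$.*

(c) *If $\varphi$ is inner, parabolic and of positive hyperbolic step, then every $\mathcal I_\tau$ contains a singular inner function. The Blaschke products in $\mathcal I_1$ are dense in $\mathcal I_1$, but for $\tau\ne1$ the set $\mathcal I_\tau$ contains no Blaschke product.*

Part (a) and the positive assertions in (c) are essentially in [CGM]. The additions are (b) and the obstruction in (c). For automorphisms I claim no novelty for the existence and nonexistence statements.

To prove Theorem A, we show that a non-inner symbol extends to a meromorphic function omitting the boundary spectrum of $\Theta$. All but at most one of these omitted values produce a nonzero singular measure. The local behaviour of these measures shows that the extension has at most two singular points. Classical iteration theory then finishes the proof.

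## 2. Standard facts

Let $\mathbb D_e=\widehat{\mathbb C}\setminus\overline{\mathbb D}$. Let $m$ be normalized Lebesgue measure on $\mathbb T$, let $P[\mu]$ be the Poisson integral of $\mu$, and let $S^*f=(f-f(0))/z$. For the following facts see [Ga, GMR].

**Pseudocontinuation.** For a nonconstant inner function $\Theta$, put
$$J=\Big\{\zeta\in\mathbb T:\liminf_{\mathbb D\ni z\to\zeta}|\Theta(z)|=0\Big\},\qquad \Omega=\widehat{\mathbb C}\setminus J .$$
The compact set $J$ consists of the accumulation points of the zeros of $\Theta$ and the support of its singular measure.

Let $\mathcal M$ be the set of meromorphic functions on $\Omega$ that are of bounded type in $\mathbb D$ and in $\mathbb D_e$, and whose nontangential limits from the two sides agree a.e. It is a field, and its members are determined by their restrictions to either disc.

We have $\Theta\in\mathcal M$, with $\Theta(z^*)=\Theta(z)^*$. Also $K_\Theta\subset\mathcal M$: for $f\in K_\Theta$ there is $f_1\in K_\Theta$ such that
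$$f(z)=\Theta(z)\overline{f_1(z^*)}/z\qquad(z\in\mathbb D_e). \tag{2}$$
The space $K_\Theta$ is $S^*$-invariant. It contains $1-\overline{\Theta(0)}\Theta$, and it contains $S^*v$ for every inner divisor $v$ of $\Theta$.

**Products.** Suppose the $v_j$ are inner, $v_j(a)\ge0$, and $\sum(1-v_j(a))<\infty$. Then $\sum|1-v_j|$ converges locally uniformly and $\prod v_j$ is inner. It is a Blaschke product if every $v_j$ is.

**Frostman's theorem.** If $v$ is nonconstant and inner, then $(v-a)/(1-\bar av)$ is a Blaschke product for all $a\in\mathbb D$ outside a set of capacity zero. Such a set has zero length.

We also use the following theorem of Fatou, Julia and Rådström; see [Be, Ra].

**Julia sets.** Let $X$ be the sphere with at most two points removed, and let $f:X\to X$ be holomorphic, nonconstant and not Möbius. Then the Julia set of $f$, the subset of $X$ where the iterates are not normal, is nonempty, has no isolated points, and is mapped into itself.

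## 3. Proof of Theorem A

Throughout this section, $K_\Theta$ is invariant and contains a nonconstant function, and $\varphi$ is **neither constant nor inner**. We must show that $\varphi$ is a Möbius transformation.

### 3.1. Extending the symbol

For $f\in H^2$,
$$f\circ\varphi=f(0)+\varphi\cdot\big((S^*f)\circ\varphi\big). \tag{3}$$
Taking a nonconstant $f\in K_\Theta$ and solving for $\varphi$ shows that $\varphi\in\mathcal M$. From now on $\varphi$ denotes this extension. By (3) again, for every inner divisor $v$ of $\Theta$, the function $v\circ\varphi|_{\mathbb D}$ extends to a member of $\mathcal M$.

**Lemma 1.** *We have $J\ne\mathbb T$ and $\varphi(\Omega)\subset\Omega$.*

*Proof.* Let $G\in\mathcal M$ extend $\Theta\circ\varphi|_{\mathbb D}$. Put $\Omega_0=\Omega$ if $J\ne\mathbb T$, and $\Omega_0=\mathbb D_e$ otherwise. In both cases $\Omega_0$ is connected.

We first find a domain $V\subset\Omega_0$ with $\varphi(V)\subset\mathbb D$ and $G=\Theta\circ\varphi$ on $V$. If $J\neq\mathbb T$, take $V=\mathbb D$.

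If $J=\mathbb T$, we use Privalov's construction [Ko, Ch. III]. Since $\varphi$ is not inner, there is a set $A\subset\mathbb T$ of positive measure on which $\varphi$ and $G$ have equal nontangential limits from both sides and $|\varphi|<1$. At points of $A$, the function $G-\Theta\circ\varphi$ tends to $0$ nontangentially from outside. Consider the triangles
$$\Gamma_n(\zeta)=\{\zeta(1+x+iy):|y|<x<1/n\}.$$
There are $n$ and a compact set $A'\subset A$ of positive measure such that $|\varphi|\le1-1/n$ on $\Gamma_n(\zeta)$ for all $\zeta\in A'$. Shrinking $A'$, we may assume that these triangles contain a common disc. Their union $V$ is then a Lipschitz Jordan domain whose boundary is tangent to $\mathbb T$ at almost every point of $A'$. The Luzin–Privalov uniqueness theorem gives $G=\Theta\circ\varphi$ on $V$.

In either case, let $W$ be the component of $\Omega_0\setminus\varphi^{-1}(J)$ containing $V$. Then $G=\Theta\circ\varphi$ on $W$. Suppose that $p\in\Omega_0\cap\partial W$, so that $\alpha=\varphi(p)\in J$.

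In a local coordinate $t$ at $p$ we have $\varphi=\alpha+t^k$. For a small disc $\Delta$ centred at $\alpha$, the local preimage of $\Delta\setminus\mathbb T$ consists of $2k$ curvilinear sectors. Each is mapped conformally onto $\Delta\cap\mathbb D$ or $\Delta\cap\mathbb D_e$. The open set $W$ meets one of these sectors and therefore contains it.

Hence $\Theta(w)\to G(p)$ as $w\to\alpha$ unrestrictedly from one side of $\mathbb T$. The boundary values of $\Theta$ are unimodular a.e., so $|G(p)|=1$. Reflecting if necessary, we get $|\Theta(w)|\to1$ as $w\to\alpha$ in $\mathbb D$. This contradicts $\alpha\in J$.

Thus $W=\Omega_0$, and $\varphi$ omits $J$ on $\Omega_0$. If $J=\mathbb T$, this forces $\varphi(\mathbb D_e)\subset\mathbb D$. The boundary function of $\varphi$ then lies in $H^\infty\cap\overline{H^\infty}$ and is constant, a contradiction. ∎

In particular $\Omega$ is connected. So whenever $f$ and $f\circ\varphi|_{\mathbb D}$ both extend to members of $\mathcal M$, the second extension is $f\circ\varphi$ on all of $\Omega$.

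### 3.2. The singular measure of an omitted value

The function $\overline{\varphi(z^*)}$ is of bounded type in $\mathbb D$ and has the bounded boundary values $\bar\varphi$. Hence
$$\overline{\varphi(z^*)}=F(z)/u(z)\qquad(z\in\mathbb D),$$
where $F\in H^\infty$, $u$ is inner, and $F$ and $u$ have no common nonconstant inner factor.

For $\alpha\in J$, the function $F_\alpha=F-\bar\alpha u$ has no zeros in $\mathbb D$, by Lemma 1. On $\mathbb T$ it has the same modulus as $\varphi-\alpha$, which is outer because $\operatorname{Re}(1-\bar\alpha\varphi)>0$. Therefore
$$\log|F_\alpha|=\log|\varphi-\alpha|-P[s_\alpha]\quad\text{in }\mathbb D \tag{4}$$
for a singular measure $s_\alpha\ge0$.

**Lemma 2.**

(a) *The measures $s_\alpha$, $\alpha\in J$, are mutually singular.*

(b) *At most one of them is zero.*

(c) *There is no probability measure $\nu$ on $J$ satisfying $\nu(\Delta)\le Cr^{1/2}$ for all $r>0$ and all discs $\Delta$ of radius $r$. In particular, $m(J)=0$.*

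*Proof.* (a) If $\alpha\ne\beta$, a common inner factor of $F_\alpha$ and $F_\beta$ divides both $F$ and $u$.

(b) Suppose $s_\alpha=s_\beta=0$ with $\alpha\neq\beta$, and put $g=(\varphi-\alpha)/(\varphi-\beta)$. By (4), $F_\alpha/F_\beta=cg$ with $|c|=1$. On $\mathbb T$ the left side equals $\bar g$. So the boundary values of $g$ lie on a line through $0$, and those of $\varphi$ lie on a circle or line $\Lambda$ through $\alpha$ and $\beta$.

Since $\varphi$ is not inner, $\Lambda\ne\mathbb T$. Thus $\Lambda\cap\overline{\mathbb D}$ is an arc. It is polynomially convex, so it contains $\varphi(\mathbb D)$. This contradicts the open mapping theorem.

(c) We adapt Frostman's averaging argument. For such a $\nu$, the potential $p(w)=\int\log|w-\alpha|\,d\nu(\alpha)$ is continuous on $\mathbb C$, and $p(w)-\log^+|w|$ is bounded. By (4), $P[s_\alpha](z)$ is continuous on $J\times\mathbb D$. So $U=\int P[s_\alpha]\,d\nu(\alpha)$ is nonnegative and harmonic. Where $u(z)\ne0$,
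$$U(z)=p(\varphi(z))-\log|u(z)|-p(\varphi(z^*)).$$

This formula shows that $U$ has radial limit $0$ a.e., so $e^{-U}=|v|$ for a zero-free inner function $v$. It also gives
$$\max(|F(z)|,|u(z)|)=|u(z)|\,e^{\log^+|\varphi(z^*)|}\le C'|v(z)| .$$
Hence $v$ divides $F$ and $u$, and $U=0$. So $s_\alpha=0$ for $\nu$-a.e. $\alpha$. As $\nu$ has no atoms, this contradicts (b). ∎

Let $E$ be the compact set of those points of $J$ near which $\varphi$ has no meromorphic extension. We now regard $\varphi$ as meromorphic on the domain $\widehat{\mathbb C}\setminus E$. Let $J'$ be the set of accumulation points of $J$.

**Lemma 3.** *The function $\varphi$ omits $J'$ on $\widehat{\mathbb C}\setminus E$. If $\#J\ge3$, then $E\subset J'$.*

*Proof.* Suppose $p\notin E$ and $\varphi(p)\in J'$. By the open mapping theorem there are distinct points $p_n\to p$ with $\varphi(p_n)\in J$. By Lemma 1, $p_n\in J\subset\mathbb T$. The meromorphic function $\varphi(z)\overline{\varphi(z^*)}$ equals $1$ at each $p_n$, hence identically. Since $m(E)=0$, this makes $\varphi$ inner, a contradiction.

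The second assertion follows from the great Picard theorem, because $\varphi$ omits $J$ on $\Omega$. ∎

### 3.3. There are at most two singular points

**Proposition 4.** *$\#E\le2$.*

*Proof.* Suppose $\#E\ge3$. By Lemma 3, $\varphi$ omits $E$ on $\widehat{\mathbb C}\setminus E$. Call $\zeta\in E$ *thick* if there is $c>0$ such that $E$ meets $\{cr\le|z-\zeta|\le r\}$ for all sufficiently small $r>0$.

Fix any $\alpha\in E$ with $s:=s_\alpha\ne0$, and choose $\beta\in E\setminus\{\alpha\}$. Put
$$g=\frac{\varphi-\alpha}{\varphi-\beta},\qquad h(z)=\overline{g(z^*)}.$$
The function $h$ is holomorphic on $\widehat{\mathbb C}\setminus E$ and omits the set
$$O=\Big\{\frac{\bar\xi-\bar\alpha}{\bar\xi-\bar\beta}:\ \xi\in E\setminus\{\beta\}\Big\},$$
which contains $0$ and at least one other point. In $\mathbb D$ we have $h=F_\alpha/F_\beta$, so (4) gives
$$-\log|h|=P[s]-P[s_\beta]-P[\log|g|\,dm].$$

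The measure $\mu=s_\beta+\big(1+\big|\log|g|\big|\big)m$ is singular with respect to $s$. Write $I(\zeta,\delta)=\{\xi\in\mathbb T:|\xi-\zeta|\le\delta\}$. By the differentiation theorem for measures [Ma, Thm. 2.12],
$$\mu(I(\zeta,\delta))/s(I(\zeta,\delta))\to0\qquad(\delta\to0)$$
for $s$-a.e. $\zeta$. Call such points *typical* for $\alpha$.

Let $\zeta$ be typical. Since $\mu\ge m$, we have $P[s](r\zeta)\to\infty$ as $r\to1$. The Poisson kernel at $r\zeta$ is a decreasing function of $|\xi-\zeta|$ and stays bounded away from $\zeta$. Integrating over its level sets gives $P[\mu](r\zeta)=o(P[s](r\zeta))$. Harnack's inequality extends both statements to nontangential approach. Hence
$$-\log|h(z)|\sim P[s](z)\to\infty\quad\text{as $z\to\zeta$ nontangentially in }\mathbb D. \tag{5}$$
Since $h$ has no zeros off $E$, typical points lie in $E$. In particular $s$ is carried by $E$.

**Claim 1. Every typical point is thick.**

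Suppose a typical point $\zeta$ is not thick. Then there are $t_k\to0$ such that $E$ misses $\{t_k/k\le|z-\zeta|\le kt_k\}$. The functions
$$h_k(w)=h(\zeta(1-t_kw)),\qquad 1/k<|w|<k,$$
are holomorphic and omit $O$, and $h_k(1)\to0$. By the theorems of Montel and Hurwitz, $h_k\to0$ locally uniformly on $\mathbb C\setminus\{0\}$.

The harmonic functions $\log|h_k|/\log|h_k(1)|$ are therefore eventually positive on each compact set, and they equal $1$ at $w=1$. By Harnack's theorem they form a normal family. Positive harmonic functions on $\mathbb C\setminus\{0\}$ are constant, so the sequence converges to $1$. With $z_k=\zeta(1-t_k)$ and $z_k'=\zeta(1-t_ke^{i\pi/3})$, formula (5) now gives
$$P[s](z_k')/P[s](z_k)\to1 .$$

On the other hand,
$$\frac{1-|z_k'|^2}{1-|z_k|^2}=\frac{t_k-t_k^2}{2t_k-t_k^2}\to\frac12 .$$
Both $z_k$ and $z_k'$ are at distance $t_k$ from $\zeta$, while every $\xi\in E$ satisfies $|\xi-\zeta|<t_k/k$ or $|\xi-\zeta|>kt_k$. So $|\xi-z_k'|/|\xi-z_k|\to1$ uniformly on $E$. Since $s$ is carried by $E$, it follows that $P[s](z_k')/P[s](z_k)\to1/2$. This contradiction proves Claim 1.

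**Claim 2. The point $\alpha$ is not thick.**

Suppose it is. Then there are constants $a$ and $R$ such that for every $x\le a$ some $q\in O\setminus\{0\}$ satisfies $\big|\log|q|-x\big|\le R$. Let $L$ be a branch of $\log h$ in $\mathbb D$.

If $\operatorname{Re}L(z_0)\le a$, there is a logarithm $\ell$ of a point of $O$ with $|L(z_0)-\ell|\le R+\pi$. The function $L-\ell$ omits $0$ and $2\pi i$ in $\mathbb D$. Move $z_0$ to $0$ by an automorphism and apply Schottky's theorem and Cauchy's estimate. This gives
$$(1-|z_0|^2)|L'(z_0)|\le C,$$
with $C$ depending only on $R$. Integrating along a radius from the last point where $\operatorname{Re}L\ge a$, or from $0$ if there is none, we obtain
$$-\log|h(z)|\le C_1\log\frac e{1-|z|}\qquad(z\in\mathbb D).$$

By (5), at every typical point $\zeta$,
$$s(I(\zeta,\delta))\le4\delta\,P[s]((1-\delta)\zeta)=O\big(\delta\log(1/\delta)\big)\qquad(\delta\to0).$$
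Hence there are $N$ and a Borel set $Y\subset E$ with $s(Y)>0$ such that $s(I(\zeta,\delta))\le N\delta^{1/2}$ for all $\zeta\in Y$ and $\delta>0$. The normalized restriction of $s$ to $Y$ contradicts Lemma 2(c). This proves Claim 2.

By Lemma 2(b), there are distinct $\alpha_1,\alpha_2\in E$ with $s_{\alpha_1}\ne0$ and $s_{\alpha_2}\neq 0$. Choose $\zeta_j$ typical for $\alpha_j$. By (5), $\varphi(\zeta_j/r)\to\alpha_j$ as $r\uparrow1$, so $\zeta_1\ne\zeta_2$. Both points are thick by Claim 1. By Lemma 2(b) again, $s_{\zeta_j}\ne0$ for at least one $j$. This contradicts Claim 2 applied with $\alpha=\zeta_j$. ∎

### 3.4. End of the proof

Let $Z$ be the set of points of $\Omega$ at which some member of $K_\Theta$ has a pole. By (2), $Z$ consists of poles of $\Theta$, so it is closed and discrete in $\Omega$. It contains $a^*$ for each zero $a\ne0$ of $\Theta$, since $(1-\bar az)^{-1}\in K_\Theta$.

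If $z\in\Omega$ and $f\in K_\Theta$ has a pole at $\varphi(z)$, then $f\circ\varphi\in K_\Theta$ has a pole at $z$. Thus
$$\varphi(\Omega\setminus Z)\subset\Omega\setminus Z. \tag{6}$$

**Case 1: $\#(J\cup Z)\ge3$.** Put $X=\widehat{\mathbb C}\setminus E$ if $\#J\ge3$, and $X=\Omega$ otherwise. By Lemmas 1 and 3 and Proposition 4, $X$ is the sphere minus at most two points, and $\varphi$ is a self-map of $X$ omitting $J'$.

Suppose $\varphi$ is not Möbius, and let $\mathcal J\subset X$ be its Julia set. By (6) and Montel's theorem, $\mathcal J\subset J\cup Z$. The points of $Z$ are isolated in $J\cup Z$, while $\mathcal J$ has no isolated points. So $\mathcal J\subset J$, and then $\mathcal J\subset J'$. Since $\mathcal J$ is nonempty and $\varphi(\mathcal J)\subset\mathcal J$, the map $\varphi$ takes a value in $J'$. This is a contradiction.

**Case 2: $\#(J\cup Z)\le2$.** Now $\Theta$ has finitely many zeros.

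If $J=\emptyset$, then $\varphi$ is rational and $K_\Theta$ consists of rational functions of bounded degree. For nonconstant $f\in K_\Theta$ we have $\deg(f\circ\varphi_n)=\deg f\cdot(\deg\varphi)^n$. Hence $\deg\varphi=1$.

Otherwise take $\alpha\in J$. It must be an atom of the singular measure of $\Theta$, so $\exp\big(-c\frac{\alpha+z}{\alpha-z}\big)$ divides $\Theta$ for some $c>0$. By §3.1, the function $Q=(\alpha+\varphi)/(\alpha-\varphi)$ is holomorphic on $\Omega$ and $e^{-cQ}\in\mathcal M$. So $\operatorname{Re}Q$ is a difference of positive harmonic functions in each of $\mathbb D$ and $\mathbb D_e$. The Herglotz representation gives
$$|Q(z)|\le C/\operatorname{dist}(z,\mathbb T)\quad\text{near }\mathbb T .$$

For $z$ near $\zeta\in J$, average the subharmonic function $|Q|^{1/2}$ over the disc with centre $z$ and radius $|z-\zeta|/2$. This gives $|Q(z)|\le C'/|z-\zeta|$. Thus $Q$, and with it $\varphi$, is rational.

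By Lemma 1, all preimages of points of $J$ lie in $J\subset\mathbb T$. They are simple, because $\varphi(\mathbb D)\subset\mathbb D$. Therefore $\deg\varphi\cdot\#J\le\#J$, and $\deg\varphi=1$. Theorem A is proved. ∎

## 4. Proof of Theorem B

Put $\Psi=\Theta/z$ if $\Theta(0)=0$, and $\Psi=\Theta$ otherwise. Then $K_{z\Psi}=K_\Theta+\mathbb C$, which is invariant if $K_\Theta$ is. For the existence question it therefore suffices to consider $K_{z\Psi}$ with $\Psi$ not a finite Blaschke product. By Theorem A, we may assume that $\varphi$ is inner or linear fractional.

### Inner symbols

Since $K_{z\Psi}=H^2\cap\Psi\overline{H^2}$ contains $\Psi$, invariance implies that $\Psi=w\cdot(\Psi\circ\varphi)$ with $w$ inner. Conversely, if this holds and $f=\Psi\bar g$ with $f,g\in H^2$, then $f\circ\varphi=\Psi\,\overline{w\,(g\circ\varphi)}$. This is the criterion of [NRW].

Suppose it holds with $w$ nonconstant, and choose $a$ with $\Psi(a)\ne0$. Then $|\Psi(a)|\le\prod_{n<N}|w(\varphi_n(a))|$ for every $N$, so $\sum_n(1-|w(\varphi_n(a))|)<\infty$. The Schwarz–Pick lemma gives $1-|w(z)|\ge c(1-|z|)$ and $1-|\varphi_n(a)|\asymp1-|\varphi_n(0)|$. Hence condition 2 holds.

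Suppose instead that $w$ is constant. By [CGM], either $\varphi$ has positive hyperbolic step or it is conjugate to a rotation. In the first case condition 2 holds by [CGM, Lemma 3.1]. The only holomorphic eigenfunctions of a rotation of infinite order are multiples of monomials, and these would make $\Psi$ a finite Blaschke product. So in the second case condition 1 holds.

Conversely, if $\varphi$ has order $N$, take $\Psi=\prod_{n<N}v\circ\varphi_n$ with $v$ any infinite Blaschke product. Under condition 2, take $\Psi=\prod_{n\ge0}\gamma_n\varphi_n$, where $|\gamma_n|=1$ and $\gamma_n\varphi_n(0)\ge0$. This is a product of the type used in [MS2]. It is inner, has infinitely many nonconstant factors, and satisfies $\Psi=cz\,(\Psi\circ\varphi)$ with $|c|=1$.

### Linear fractional non-automorphisms

By [MuS, §4], $K_{z\Psi}$ is invariant if and only if
$$(\Psi\circ\sigma)/\Psi\in H^\infty. \tag{7}$$
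This condition implies $\operatorname{ord}_{\sigma(a)}\Psi\ge\operatorname{ord}_a\Psi$ for all $a\in\mathbb D$.

The map $\sigma$ is not an automorphism. It has the same fixed points on $\mathbb T$ as $\varphi$, with reciprocal derivatives. By the Denjoy–Wolff theorem, condition 3 holds exactly when $\sigma$ has no fixed point in $\mathbb D$.

Suppose $\sigma(p)=p\in\mathbb D$ and (7) holds. Every other orbit of $\sigma$ is infinite and tends to $p$, so $p$ is the only possible zero of $\Psi$. Write $\Psi=b^nv$, where $b$ is the Blaschke factor at $p$ and $v$ is zero-free. Since $(b\circ\sigma)/b$ is invertible in $H^\infty$, the function $(v\circ\sigma)/v$ is bounded. Its boundary modulus is at most $1$ and its value at $p$ is $1$. Thus $v\circ\sigma=v$, and iteration shows that $v$ is constant. So no infinite-dimensional invariant model space exists.

Now assume condition 3. In the coordinate $x=(\zeta+z)/(\zeta-z)$, the map $\sigma$ becomes
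$$x\mapsto\kappa x+\eta,\qquad \kappa=\varphi'(\zeta)\ge1,\quad \operatorname{Re}\eta>0 .$$
Therefore $\Psi\circ\sigma$ is analytic across $\mathbb T\setminus\{\zeta\}$. If (7) holds, the singular measure of $\Psi$ is carried by $\{\zeta\}$. So $\Psi=Be^{-tx}$ with $B$ and $t$ as in the theorem.

Conversely, for such $B$ and $t$, both $B$ and $e^{-tx}$ satisfy (7). A nonconstant $B$ has infinitely many zeros, and the choice $B=1$, $t>0$ is always available. If $\kappa=1$, the orbits $x+n\eta$ violate the Blaschke condition, so $B$ is constant.

It remains to exclude $\Theta(0)\ne0$ in case 3. If $\Theta(0)\neq0$, all members of $K_\Theta$ vanish at $\infty$, by (2). They have no other common zero in $\Omega$, as one sees from $S^*\Theta$ and $1-\overline{\Theta(0)}\Theta$. Invariance and Lemma 1 then force $\varphi(\infty)=\infty$. This means $\sigma(0)=0$, a contradiction. ∎

**Remark.** Condition 2 is strictly weaker than positive hyperbolic step; compare [BMS]. For example, the inner self-map
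$$w\mapsto w+\sum_{n\ge1}\sqrt n\,\Big(\frac1{n-w}-\frac1{n+w}\Big)$$
of the upper half-plane has an orbit $iy_n$ with $y_{n+1}-y_n\asymp\sqrt{y_n}$. Hence $y_{n+1}/y_n\to1$, so the step is zero. But $y_n\asymp n^2$, so the orbit satisfies the Blaschke condition. The corresponding symbol has infinite-dimensional invariant model spaces although (1) has no nonconstant inner solution.

## 5. Proof of Theorem C

**Part (a).** Let $\Psi\in\mathcal I_\tau$. If $|\varphi|<1$ on a subset of $\mathbb T$ of positive measure, then $|\Psi\circ\varphi|<1$ there, contradicting (1). So $\varphi$ is inner, and the theorem of [CGM] applies.

Now let $\varphi$ be inner and of positive hyperbolic step, and let $\mathbb H$ be the upper half-plane. Cowen's model [Co] gives a holomorphic map $H:\mathbb D\to\mathbb H$ with
$$H\circ\varphi=\chi\circ H,\qquad\bigcup_n\chi^{-n}(H(\mathbb D))=\mathbb H .$$
Here $\chi(w)=\lambda w$ with $\lambda>1$ in the hyperbolic case, and $\chi(w)=w\pm1$ in the parabolic case.

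By [CGM, Propositions 4.4 and 4.7], $H$ has real boundary values a.e., and every holomorphic solution of (1) is $G\circ H$ with $G$ holomorphic on $\mathbb H$ and $G\circ\chi=\tau G$. The union above shows that $G$ is bounded if $G\circ H$ is. Since $H$ carries $m$ to a harmonic measure on $\mathbb R$, the function $G\circ H$ is inner exactly when $G$ is. Therefore
$$\mathcal I_\tau=\{G\circ H:\ G\text{ nonconstant and inner on }\mathbb H,\ G\circ\chi=\tau G\}. \tag{8}$$
No $\Psi\in\mathcal I_\tau$ is a finite Blaschke product, because $|\Psi(\varphi_n(0))|=|\Psi(0)|<1$ while $|\varphi_n(0)|\to1$.

**Part (c).** Write $\tau=e^{\pm i\theta}$ with $0\le\theta<2\pi$, the sign being that in $\chi$. As in [CGM], $e^{i(\theta+2\pi)H}$ is a singular inner function in $\mathcal I_\tau$.

For $G$ as in (8), the function $e^{-i\theta w}G(w)$ has period $1$. So it equals $g(e^{2\pi iw})$, where $g$ is holomorphic in $\mathbb D\setminus\{0\}$ and $|g(q)|\le|q|^{-\theta/2\pi}$. Since $\theta<2\pi$, the singularity at $0$ is removable, and the maximum principle gives $|g|\le1$.

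Thus $e^{i\theta H}$ divides every member of $\mathcal I_\tau$. For $\tau\ne1$ this is a nonconstant singular inner factor. For $\tau=1$, the set $\mathcal I_1$ is preserved by composition on the left with automorphisms of $\mathbb D$, so density follows from Frostman's theorem.

**Part (b).** For $\tau\neq1$, Frostman shifts do not preserve (1). We instead factor $G$ along a fundamental domain of $\chi$, in the spirit of [GGS], and shift each factor in a way that preserves its eigenvalue.

Let $\mathcal A$ be the set of nonconstant inner functions on $\mathbb H$ that extend analytically to $0$ and $\infty$. Each $u\in\mathcal A$ satisfies
$$|u(w)-u(0)|\le C|w|,\qquad|u(w)-u(\infty)|\le C/|w|\qquad(w\in\mathbb H). \tag{9}$$
So the product
$$\Pi u(w)=\prod_{n\ge0}\frac{u(\lambda^nw)}{u(\infty)}\ \prod_{n<0}\frac{u(\lambda^nw)}{u(0)}$$
converges to a nonconstant inner function. Shifting the index gives
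$$\Pi u(\lambda w)=\frac{u(\infty)}{u(0)}\,\Pi u(w). \tag{10}$$
For $u(w)=\exp(it/(1-w))$ with $t>0$, the function $\Pi u$ has no zeros and the multiplier in (10) is $e^{-it}$. Hence every $\mathcal I_\tau$ contains a singular inner function. It remains to prove density, which then also gives the existence of Blaschke solutions.

**Lemma 5.** *For $u\in\mathcal A$ and $\delta>0$ there is $\tilde u\in\mathcal A$, with the same values as $u$ at $0$ and $\infty$, such that $\|\Pi\tilde u-\Pi u\|_\infty<\delta$ and $(\Pi\tilde u)\circ H$ is a Blaschke product.*

*Proof.* Let $(M_\varepsilon)$ be a nontrivial one-parameter group of automorphisms of $\mathbb D$ fixing the points $u(0),u(\infty)\in\mathbb T$, which may coincide. Put $u_\varepsilon=M_\varepsilon\circ u$.

The function $M_\varepsilon(x)-x$ vanishes at these points, and its derivative is $O(\varepsilon)$ uniformly on $\overline{\mathbb D}$. By (9), for small $\varepsilon>0$,
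$$|u_\varepsilon(w)-u(w)|\le C\varepsilon\min(|w|,1/|w|).$$
All factors in the two products have modulus at most $1$, so
$$|\Pi u_\varepsilon(w)-\Pi u(w)|\le C\varepsilon\sum_{n\in\mathbb Z}\min\big(\lambda^n|w|,\lambda^{-n}/|w|\big)\le C'\varepsilon$$
uniformly on $\mathbb H$.

For each $n$, Frostman's theorem shows that $M_\varepsilon\big(u(\lambda^nH)\big)$ is a Blaschke product unless $M_\varepsilon^{-1}(0)$ lies in a set of zero length. The points $M_\varepsilon^{-1}(0)$ trace a circular arc or a segment with nonzero speed. So for almost every $\varepsilon$ all these functions are Blaschke products, and then so is $(\Pi u_\varepsilon)\circ H$. Take $\tilde u=u_\varepsilon$ for a sufficiently small such $\varepsilon$. ∎

Let $G$ be as in (8), and write its canonical factorization as
$$-\log|G(w)|=\sum_{G(a)=0}\log\Big|\frac{w-\bar a}{w-a}\Big|+b\operatorname{Im}w+\int_{\mathbb R}\frac{\operatorname{Im}w}{|x-w|^2}\,d\nu(x).$$
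Since $|G(\lambda w)|=|G(w)|$, uniqueness shows that the zeros, with multiplicities, are invariant under multiplication by $\lambda^{\pm1}$. It also shows that $b=0$ and that $\nu(\lambda A)=\lambda\nu(A)$ for Borel sets $A$. In particular $\nu(\{0\})=0$.

Let $u_1,u_2,\dots$ be the finite or infinite list consisting of:

- the factors $(w-a)/(w-\bar a)$ for the zeros of $G$ with $1\le|a|<\lambda$, repeated according to multiplicity;
- the singular inner function of $\nu|_{\{1\le|x|<\lambda\}}$, if this measure is nonzero.

Each $u_j$ belongs to $\mathcal A$, and $|G|=\prod_j|\Pi u_j|$. Fix $w_0$ with $G(w_0)\ne0$, and choose unimodular constants $c_j$ so that $G_j=c_j\Pi u_j$ is positive at $w_0$. Then $\sum|1-G_j|$ converges locally uniformly, and $G=c\prod G_j$ with $|c|=1$.

Given $\delta>0$, Lemma 5 provides $\tilde G_j=c_j\Pi\tilde u_j$ with $\|\tilde G_j-G_j\|_\infty<2^{-j}\delta$. The product $\tilde G=c\prod\tilde G_j$ converges, and $\|\tilde G-G\|_\infty\le\delta$. By (10), each quotient $\tilde G_j/G_j$ is invariant under $w\mapsto\lambda w$. Hence $\tilde G(\lambda w)=\tau\tilde G(w)$.

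Finally, $\tilde G\circ H$ is a convergent product of nonconstant Blaschke products. It is therefore a Blaschke product in $\mathcal I_\tau$ within $\delta$ of $G\circ H$. ∎
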